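\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}_{\V}}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\Fp}{\mathbf{Fp}_{\V}}
\newcommand{\Ex}{\mathsf{E}_{\V}}
\newcommand{\Co}{\mathsf{C}_{\V}}
\newcommand{\Ke}{\mathsf{K}_{\V}}
\newcommand{\eq}{\approx}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tp}{type}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Exact Unification via Kernels and Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

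\begin{abstract}
Short proofs are given of the main results of Cabrer and Metcalfe on exact unification. The syntactic and algebraic exact types of an equational class are shown to agree by identifying both with the type of one poset of kernels. The exact types of distributive lattices (unitary), idempotent semigroups (finitary), and MV-algebras (finitary) are then determined. For MV-algebras, a single explicit piecewise linear map replaces both the theory of admissibly saturated approximations and the geometric classification of exact algebras used in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Equational unification has been a standard tool for studying admissible rules since Ghilardi's work on intuitionistic logic~\cite{Ghi99}. If the premises of a rule have finitely many unifiers of which all others are instances, then only these need to be tested against the conclusions. Such finite sets may fail to exist, however, even for distributive lattices~\cite{Ghi97}, idempotent semigroups~\cite{Ba86}, and MV-algebras~\cite{MS13}. Cabrer and Metcalfe~\cite{CM15} observed that for admissibility it is enough to compare unifiers by the identities that they unify. They called the resulting analogue of the unification type the \emph{exact type}.

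The main theorem of their paper~\cite[Theorem~3.6]{CM15} states that exact types can be computed algebraically, using homomorphisms from finitely presented algebras onto subalgebras of a free algebra. Its principal applications are that distributive lattices have unitary exact type, and that idempotent semigroups and MV-algebras have finitary exact type. We reprove here both the theorem and these applications.

The original proof of the theorem is already elementary. It builds an algebraic unifier from each substitution and then shows that this assignment is an equivalence of preordered sets. We shorten it by dispensing with the assignment: the two kinds of unifiers have the same kernels, and both are ordered by their kernels. This use of kernels is not new in itself. It occurs within the original proof and in~\cite[Theorem~3.7]{CM15}, and a related factorization of unifiers through their images appears in~\cite{AU23}.

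The larger saving concerns MV-algebras, the only one of the three classes that is not locally finite. The argument in~\cite{CM15} combines two substantial results. The first is Je\v{r}\'abek's theorem that formulas of \L ukasiewicz logic have admissibly saturated approximations~\cite[Theorem~3.8]{Jer10b}. The second is Cabrer's description, developed using regular triangulations, of the finitely generated subalgebras of free MV-algebras~\cite[Theorem~4.18]{Cab15}. A similar route is taken for Wajsberg hoops in~\cite{Ugo22}. We follow Je\v{r}\'abek~\cite{Jer10a,Jer10b} in covering the solution set of the given identities by polytopes and selecting some of them. But we need neither of the two results, because we never have to determine which polytopes are selected. We show only that a unifier that maps a ball into one of the polytopes can be enlarged to cover that polytope. The only facts assumed about MV-algebras are the classical theorems of Chang and McNaughton. We are not aware of an earlier proof along these lines.

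Section~\ref{s:prelim} fixes notation, and Section~\ref{s:exact} contains the proof of the main theorem. The three classes are treated in Section~\ref{s:cases}, and Section~\ref{s:end} comments on the scope of the arguments.

\section{Equational Unification and Preordered Sets}\label{s:prelim}

Let $\langle P,\le\rangle$ be a non-empty preordered set. A subset of $P$ is \emph{complete} if every element of $P$ lies below one of its members, and is a \emph{$\mu$-set} if, in addition, its members are pairwise incomparable. Any two $\mu$-sets have the same size. The \emph{type} of $P$ is \emph{unitary} ($1$), \emph{finitary} ($\omega$), or \emph{infinitary} ($\infty$) according as this size is one, finite and greater than one, or infinite. It is \emph{nullary} ($0$) if there is no $\mu$-set. Types are ordered by $1<\omega<\infty<0$.

Thus $P$ is unitary iff it has a greatest element. If $P$ has a finite complete set, then any minimal complete subset of that set is a $\mu$-set, so $P$ is unitary or finitary.

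Call a map $k$ from $P$ onto a poset $Q$ a \emph{quotient map} if $p\le p'$ is equivalent to $k(p)\le k(p')$. The $\mu$-sets of $P$ are then just the sets obtained by choosing one preimage for each member of a $\mu$-set of $Q$. Hence $P$ and $Q$ have the same type (cf.~\cite[Lemma~2.1]{Ghi97}).

Now fix an equational class $\V$ in a language $\lang$. We write $\Fm(X)$ for the formula algebra over $X$, $\F(X)$ for the free algebra of $\V$ over $X$, and $h\colon\Fm(\omega)\to\F(\omega)$ for the canonical surjection. Identities are regarded as pairs of formulas. Throughout, $\Si$ is a finite set of identities and $X\supseteq\var(\Si)$ is a finite set of variables, non-empty if $\lang$ has no constants.

A substitution $\si\colon\Fm(X)\to\Fm(\omega)$ \emph{unifies} $\varphi\eq\psi$ if $\V\models\si(\varphi)\eq\si(\psi)$, that is, if $(\varphi,\psi)\in\ker(h\si)$. It is a \emph{unifier} of $\Si$ over $X$ if $\Si\subseteq\ker(h\si)$. We denote by $\Fp(\Si,X)$ the algebra of $\V$ with generators $X$ and relations $\Si$, and by $\pi\colon\Fm(X)\to\Fp(\Si,X)$ the canonical surjection.

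We use three textbook facts (see~\cite[Chapter~II]{BS81}).
\begin{enumerate}
\item[(F1)] Every homomorphism $g\colon\Fm(X)\to\F(\omega)$ has the form $h\si$: choose $\si(x)\in h^{-1}(g(x))$ for each $x\in X$.
\item[(F2)] A homomorphism $g$ from $\Fm(X)$ to a member of $\V$ factors through $\pi$ iff $\Si\subseteq\ker(g)$.
\item[(F3)] If homomorphisms $g_1,g_2$ have the same domain and $g_1$ is onto, then $g_2$ factors through $g_1$ iff $\ker(g_1)\subseteq\ker(g_2)$.
\end{enumerate}

\section{Exact Unification}\label{s:exact}

The two notions of exact type are defined in~\cite{CM15} as follows. On the syntactic side, $\Ex(\Si,X)$ consists of the unifiers of $\Si$ over $X$, with
\[
\si_2\sqsubseteq\si_1\quad\Longleftrightarrow\quad\ker(h\si_1)\subseteq\ker(h\si_2).
\]
The \emph{exact type of $\V$} is the largest of the types of the non-empty sets $\Ex(\Si,\var(\Si))$.

On the algebraic side, an algebra is \emph{exact} if it is finitely generated and embeds into $\F(\omega)$. A \emph{coexact unifier} of a finitely presented algebra $\A\in\V$ is a homomorphism from $\A$ onto an exact algebra. These form a preordered set $\Co(\A)$, where $u_2\le u_1$ iff $u_2=fu_1$ for some homomorphism $f$.\footnote{This is Ghilardi's preorder~\cite{Ghi97}, and the one used in the proofs of~\cite{CM15}; the two sides of the inequality are interchanged in the definition printed there. To obtain a set, take one codomain from each isomorphism class.} The \emph{algebraic exact type of $\V$} is the largest of the types of the non-empty sets $\Co(\A)$.

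Both sides will be compared with the following poset, ordered by reverse inclusion:
\[
\Ke(\Si,X)=\{\ker(g)\mid g\colon\Fm(X)\to\F(\omega)\text{ is a homomorphism and }\Si\subseteq\ker(g)\}.
\]

\begin{thm}\label{t:main}
The assignments $\si\mapsto\ker(h\si)$ and $u\mapsto\ker(u\pi)$ are quotient maps from $\Ex(\Si,X)$ and $\Co(\Fp(\Si,X))$, respectively, onto $\Ke(\Si,X)$. In particular, if $\Si$ is unifiable, then
\[
\tp\bigl(\Ex(\Si,X)\bigr)=\tp\bigl(\Ke(\Si,X)\bigr)=\tp\bigl(\Co(\Fp(\Si,X))\bigr).
\]
Moreover, the exact type of $\V$ is equal to its algebraic exact type.
\end{thm}

\begin{proof}
For the first assignment, this is (F1) together with the definition of $\sqsubseteq$.

If $u$ is a coexact unifier, then following $u\pi$ by an embedding into $\F(\omega)$ does not change its kernel, so $\ker(u\pi)\in\Ke(\Si,X)$. Conversely, any $g\colon\Fm(X)\to\F(\omega)$ with $\Si\subseteq\ker(g)$ maps onto an exact algebra, so by (F2) its kernel is $\ker(u\pi)$ for a coexact unifier $u$. As $\pi$ is onto, $u_2\le u_1$ iff $u_2\pi$ factors through $u_1\pi$. By (F3), this holds iff $\ker(u_1\pi)\subseteq\ker(u_2\pi)$.

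For the last claim, note that the three sets are empty or non-empty together, that each finitely presented algebra is isomorphic to some $\Fp(\Si,X)$, and that adding the identities $x\eq x$ for $x\in X$ to $\Si$ ensures $\var(\Si)=X$ without changing the unifiers.
\end{proof}

\begin{cor}[{\cite[Corollary~3.8]{CM15}}]\label{c:locfin}
If $\V$ is locally finite, then every $\Ke(\Si,X)$ is finite, and the exact type of $\V$ is therefore at most finitary.
\end{cor}

\begin{proof}
Each member of $\Ke(\Si,X)$ is the preimage of a congruence of the finite algebra $\F(X)$.
\end{proof}

\section{Case Studies}\label{s:cases}

We begin with the two locally finite classes. The substitution in the first example is a two-term variant of the one in~\cite[Example~4.1]{CM15}. The second example supplies a witness for the lower bound, which is left to the reader in~\cite{CM15}.

\begin{exa}[Distributive Lattices]
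This class is locally finite and is generated by the two-element lattice. Given unifiers $\si_1,\si_2$ of $\Si$ over $X$, choose distinct variables $y,z$ occurring in no $\si_i(x)$ with $x\in X$, and let
\[
\si(x)=(y\land\si_1(x))\lor(z\land\si_2(x))\lor(y\land z)\qquad(x\in X).
\]
Consider a valuation in $\{0,1\}$. If $(y,z)$ has value $(1,0)$ or $(0,1)$, then $\si$ evaluates as $\si_1$ or $\si_2$, respectively. Otherwise all the $\si(x)$ take the same value, and hence so do all the formulas $\si(\varphi)$. It follows that $\ker(h\si)=\ker(h\si_1)\cap\ker(h\si_2)$. The finite set $\Ke(\Si,X)$ is thus closed under binary intersections, and has a smallest member under inclusion. So distributive lattices have unitary exact type.
\end{exa}

\begin{exa}[Idempotent Semigroups]
We recall two classical facts. This class is locally finite~\cite{GR52,McL54}, and it satisfies $ww'w\eq w$ whenever every variable of the word $w'$ occurs in the word $w$. (The latter holds because an idempotent semigroup is a semilattice of rectangular bands~\cite{McL54}, and $w$ and $ww'w$ lie in the same component.) By Corollary~\ref{c:locfin}, the exact type is at most finitary.

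Consider $\Si=\{xz\eq z,\ yz\eq z\}$. The list of the variables of a word in order of first occurrence is unaffected by replacing a factor $w$ with $ww$. So for any unifier $\si$ of $\Si$, the lists for $\si(x)$ and $\si(y)$ are initial segments of the list for $\si(z)$, and one contains the other. Hence $\si$ unifies $xyx\eq x$ or $yxy\eq y$. But, for distinct variables $a,b$, the first of these identities is not unified by the unifier $(x,y,z)\mapsto(a,ab,ab)$, and the second is not unified by the unifier $(x,y,z)\mapsto(ab,a,ab)$. No unifier lies above both, so idempotent semigroups have finitary exact type.
\end{exa}

We turn now to MV-algebras, referring to~\cite{CDM00} for background. A \emph{rational polytope} is the convex hull of finitely many rational points. A map $\eta\colon[0,1]^m\to\mathbb{R}^n$, where $m,n\ge1$, is a \emph{$\Z$-map} if $[0,1]^m$ is a finite union of rational polytopes on each of which $\eta$ is affine with integer coefficients. Such maps are continuous. By intersecting polytopes and cutting them with rational hyperplanes, one sees that a tuple of $\Z$-maps is a $\Z$-map, and that real-valued $\Z$-maps are closed under integer linear combinations, maxima, and absolute values.

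\begin{thm}[Chang~\cite{Cha59}; McNaughton~\cite{McN51}]\label{t:classical}
An identity holds in all MV-algebras iff it holds in the standard MV-algebra $[0,1]$. The $m$-ary term functions of this algebra are precisely the $\Z$-maps from $[0,1]^m$ to $[0,1]$.
\end{thm}

Let us call the image of a $\Z$-map $[0,1]^m\to[0,1]^n$, for any $m$, a \emph{range} in $[0,1]^n$. The next lemma enlarges a range by altering the map near one rational point, a device reminiscent of the Schauder hats of~\cite{CDM00}. Balls are closed, of positive radius, and taken with respect to the norm $\|t\|=\sum_i|t_i|$.

\begin{lem}\label{l:enlarge}
Let $\eta\colon[0,1]^m\to[0,1]^n$ be a $\Z$-map and let $C\subseteq[0,1]^n$ be a rational polytope. If $\eta$ is affine on a ball $B\subseteq[0,1]^m$ and $\eta(B)\subseteq C$, then $\im(\eta)\cup C$ is a range.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_k$ be the vertices of $C$, let $a$ be a rational interior point of $B$, and put $p=\eta(a)$. Choose a common denominator $N\ge1$ for the coordinates of $a,p,v_1,\dots,v_k$, so large that $B$ contains the ball of radius $1/N$ around $a$. For $t\in[0,1]^m$ and $y\in[0,1]^k$, define
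\[
\delta=\|Nt-Na\|+\Bigl|N\sum_j y_j-1\Bigr|,\qquad
\lambda_j=N\max(0,y_j-\delta),
\]
\[
\eta'(t,y)=\eta(t)+\sum_j\lambda_j(v_j-p).
\]
Since $Na$ and the $N(v_j-p)$ are integer vectors, $\eta'$ is a $\Z$-map on $[0,1]^{m+k}$. We claim that its image is $\im(\eta)\cup C$.

First, $\eta'(t,0)=\eta(t)$. Also, if $\alpha_1,\dots,\alpha_k\ge0$ have sum $1$, then at $(t,y)=(a,\alpha/N)$ we have $\delta=0$ and $\lambda_j=\alpha_j$, so $\eta'(t,y)=\sum_j\alpha_jv_j$. Hence $\im(\eta)\cup C\subseteq\im(\eta')$.

Conversely, fix $(t,y)$ and let $\lambda=\sum_j\lambda_j$. If $\lambda=0$, then $\eta'(t,y)=\eta(t)$. Otherwise, $\lambda_j=Ny_j-N\delta\le Ny_j-\delta$ for some $j$, while $\lambda_j\le Ny_j$ for all $j$. Therefore
\[
0<\lambda\le N\sum_j y_j-\delta\le1-N\|t-a\|.
\]
That is, $\|t-a\|\le(1-\lambda)/N$, and so $t=\lambda a+(1-\lambda)b$ for some $b\in B$. As $\eta$ is affine on $B$, we obtain $\eta(t)=\lambda p+(1-\lambda)\eta(b)$ and
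\[
\eta'(t,y)=(1-\lambda)\eta(b)+\sum_j\lambda_jv_j.
\]
This is a convex combination of points of $C$, and so belongs to $C$.
\end{proof}

\begin{prop}\label{p:ranges}
Let $C_1,\dots,C_r\subseteq[0,1]^n$ be rational polytopes with union $P$. Every range $R\subseteq P$ is contained in a range that is a union of some of the $C_i$.
\end{prop}

\begin{proof}
Among the $\Z$-maps $\eta$ satisfying $R\subseteq\im(\eta)\subseteq P$, choose one whose image contains as many of the $C_i$ as possible. Let $U$ be the union of these $C_i$, and suppose that $\im(\eta)\ne U$. Then the preimage of the complement of $U$ is non-empty and open in the domain of $\eta$, so it contains a ball. This ball is covered by finitely many closed sets $D\cap\eta^{-1}(C_i)$, where $D$ is a polytope on which $\eta$ is affine and $C_i\not\subseteq\im(\eta)$. A finite union of closed sets with empty interior has empty interior, so one of these sets contains a ball. By Lemma~\ref{l:enlarge}, the corresponding set $\im(\eta)\cup C_i$ is a range, contradicting the choice of $\eta$.
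\end{proof}

\begin{exa}[MV-Algebras]
Let $\Si$ be unifiable. If $X=\emptyset$, there is just one unifier, so suppose that $X=\{x_1,\dots,x_n\}$ with $n\ge1$. Let $P\subseteq[0,1]^n$ be the set of points satisfying $\Si$. Cover $[0,1]^n$ by finitely many rational polytopes on each of which all the formulas in $\Si$ are affine with integer coefficients. Then $P$ meets each of them in a rational polytope or not at all, so $P$ is a union of rational polytopes $C_1,\dots,C_r$.

For a substitution $\si$ over $X$, the term functions of $\si(x_1),\dots,\si(x_n)$ form a $\Z$-map, whose image we denote by $R(\si)$. By Theorem~\ref{t:classical}, every range in $[0,1]^n$ is of this form, and $\si$ unifies an identity iff that identity is satisfied at every point of $R(\si)$. Hence
\[
\si\text{ is a unifier of }\Si\iff R(\si)\subseteq P,
\qquad\text{and}\qquad
R(\si_2)\subseteq R(\si_1)\implies\si_2\sqsubseteq\si_1.
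\]
For each range that is a union of some of the $C_i$, pick one substitution with that range. By Proposition~\ref{p:ranges}, these at most $2^r$ unifiers form a complete set for $\Ex(\Si,X)$. The exact type is therefore at most finitary.

For the lower bound, take $\Si=\{x\lor\lnot x\eq\top\}$, as in~\cite{CM15}. Here $P=\{0,1\}$. Ranges are connected, so each unifier unifies $x\eq\bot$ or $x\eq\top$, and no unifier lies above both $x\mapsto\top$ and $x\mapsto\bot$. So MV-algebras have finitary exact type.
\end{exa}

\section{Concluding Remarks}\label{s:end}

Theorem~\ref{t:main} gives an isomorphism between the posets underlying syntactic and algebraic exact unification, so corresponding $\mu$-sets have the same cardinality as well as the same type. It also makes the link with admissibility immediate: a clause $\Si\Rightarrow\Delta$ with variables in $X$ is admissible, meaning that every unifier of $\Si$ over $X$ unifies a member of $\Delta$, iff every member of $\Ke(\Si,X)$ meets $\Delta$. The upper bounds in~\cite{CM15} for the other locally finite classes considered there are instances of Corollary~\ref{c:locfin}.

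The proof for MV-algebras is short because it asks for less than the results that it replaces. Proposition~\ref{p:ranges} shows that finitely many ranges suffice, but does not say which unions of the $C_i$ are ranges. For that finer information, and for the resulting decision procedures for admissibility, the reader should still turn to Je\v{r}\'abek~\cite{Jer10a,Jer10b} and Cabrer~\cite{Cab15}.

\end{document}
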